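# A short proof of the boundedness criterion for Zhu's integral operators on Fock–Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, He, Li and Shen characterized the symbols $\varphi$ for which Zhu's operator $S_\varphi$ is bounded on the Fock–Sobolev space $F^{s,2}(\mathbb C^n)$, $s\ge 0$. We deduce both directions of their theorem from one application of Parseval's identity and the injectivity of the Fourier transform on $L^1$. The proof uses no theory of translation-invariant operators, and it is the same for every $s$.

## 1. The theorem

For $z,w\in\mathbb C^n$ write $z\cdot w=\sum_j z_jw_j$ and $z^2=z\cdot z$. The Fock space $F^2$ consists of the entire functions in $L^2(\mathbb C^n,d\lambda)$, where $d\lambda(w)=\pi^{-n}e^{-|w|^2}dw$. It has the orthonormal basis $e_\alpha(z)=z^\alpha/\sqrt{\alpha!}$, $\alpha\in\mathbb N_0^n$. The Hermite functions $h_\alpha$ form an orthonormal basis of $L^2=L^2(\mathbb R^n)$. They are eigenfunctions of $H=-\Delta+|x|^2$ with eigenvalues $\mu_\alpha=2|\alpha|+n$.

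For $s\ge0$, the Fock–Sobolev space $F^{s,2}\subset F^2$ and the Hermite–Sobolev space $W^s=W_H^{s,2}(\mathbb R^n)\subset L^2$ are defined by finiteness of the norms

$$
\Big\|\sum_\alpha c_\alpha e_\alpha\Big\|_{F^{s,2}}^2=\Big\|\sum_\alpha c_\alpha h_\alpha\Big\|_{W^s}^2=\sum_\alpha\mu_\alpha^s|c_\alpha|^2 .
$$

A measurable function $m$ is a *multiplier* on $W^s$ if $M_m\colon f\mapsto mf$ is a bounded operator on $W^s$. For $\varphi\in F^2$, Zhu's operator is

$$
S_\varphi F(z)=\int_{\mathbb C^n}F(w)\,e^{z\cdot\bar w}\,\varphi(z-\bar w)\,d\lambda(w).
$$

**Theorem** (Cao–He–Li–Shen [4]). *Let $s\ge0$ and $\varphi\in F^2$. Then $S_\varphi$ is bounded on $F^{s,2}$ if and only if there is a multiplier $m$ on $W^s$ such that*

$$
\varphi(z)=\Big(\frac2\pi\Big)^{n/2}\int_{\mathbb R^n}m(x)\,e^{-2(x-\frac i2z)^2}\,dx,\qquad z\in\mathbb C^n. \tag{1}
$$

*In that case $\varphi\in F^{s,2}$.*

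## 2. Earlier proofs, and what is new

Zhu [9] posed the boundedness problem on $F^2$. Cao, Li, Shen, Wick and Yan [5] solved it, which is the case $s=0$. Wick and Wu [8] treated integer $s$, and [4] treated all $s\ge0$.

The proof in [4] has four stages.

1. Bound the Weyl operators on $F^{s,2}$, using a description of $F^{s,2}$ as a weighted Fock space, and check that $S_\varphi$ commutes with those that have real parameter.
2. Prove that every bounded translation-invariant operator on $W^s$ is a Fourier multiplier. This produces $m$.
3. Compute the Fock-space kernel of a Fourier multiplier and estimate the resulting symbol in $F^{s,2}$.
4. Prove that this symbol equals $\varphi$.

The simplest earlier treatment I know is Thangavelu's [7], where the theorem appears as Theorem 1.6. He observes that $\varphi=S_\varphi1$, and he shortens stages 3 and 4 by computing on reproducing kernels. He reads (1) as a unitary Gauss–Bargmann transform (see also [8]). For bounded $m$ he obtains formula (2) below [7, Theorem 1.2 and Remark 1.3]. Already for $s=0$, however, his necessity proof [7, §3.1] obtains $m$ from the structure theorem for translation-invariant operators. McNulty's version for other Fock-type spaces [6] also rests on such a theorem.

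**The new point** is that formula (2) holds at all *real* $z$ for *every* $\varphi\in F^2$ and every $f\in L^2$, with no boundedness assumption. Real points suffice for Fourier uniqueness, so this one formula proves necessity as well as sufficiency. Stages 1, 2 and 4 disappear, and stage 3 becomes Parseval's identity. We need no Weyl operators, Fourier multipliers or kernel representation of bounded operators. As a by-product, the criterion extends to pairs of spaces with no translation invariance (Section 4).

The transform $U$ below is Bargmann's [3], and the Gaussian identity (3) also underlies Thangavelu's computation. Related $L^2$ results are due to Bais and Venku Naidu [2] and to Bais, Maximenko and Venku Naidu [1]. As I recall, the idea of defining the multiplier from the symbol before knowing that it is bounded also occurs in that line of work, and I claim no priority for it.

## 3. The proof

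For $z\in\mathbb C^n$ and $f\in L^2$ put

$$
u_z(x)=\Big(\frac2\pi\Big)^{n/4}e^{-x^2+2ix\cdot z+z^2/2},\qquad Uf(z)=\int_{\mathbb R^n}f(x)\,u_z(x)\,dx .
$$

Thus $Uf(z)$ is the Bargmann transform of $f$ at the point $iz$. We use the following classical facts, which are proved in the Appendix for completeness.

> **(B)** $U\colon L^2\to F^2$ is unitary and restricts to an isomorphism of $W^s$ onto $F^{s,2}$. Every $u_z$ belongs to $W^s$.

Since $u_0u_z=(2/\pi)^{n/2}e^{-2(x-\frac i2z)^2}$, equation (1) says that $\varphi=U(mu_0)$.

**Lemma.** *Let $mu_0\in L^2$ and $\varphi=U(mu_0)$. Let $z\in\mathbb C^n$ be a point with $mu_z\in L^2$. Then for every $f\in L^2$,*

$$
S_\varphi(Uf)(z)=\int_{\mathbb R^n}m\,f\,u_z\,dx, \tag{2}
$$

*and both integrals converge absolutely.*

*Proof.* Expanding $(z-\bar w)^2$ in the exponent gives

$$
e^{z\cdot\bar w}\,u_0\,u_{z-\bar w}=u_z\,\overline{u_w},\qquad w\in\mathbb C^n. \tag{3}
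$$

Multiply by $m$ and integrate over $\mathbb R^n$. With $k=\overline{mu_z}\in L^2$, the result is

$$
e^{z\cdot\bar w}\varphi(z-\bar w)=\overline{Uk(w)} .
$$

Hence

$$
S_\varphi(Uf)(z)=\langle Uf,Uk\rangle_{F^2}=\langle f,k\rangle_{L^2}=\int_{\mathbb R^n} m\,f\,u_z\,dx .
$$

Both integrals converge absolutely by the Cauchy–Schwarz inequality. ∎

**Proof of the Theorem.**

*Sufficiency.* Let $m$ be a multiplier on $W^s$ satisfying (1). Then $mu_z\in W^s\subset L^2$ for every $z\in\mathbb C^n$. So (2) gives $S_\varphi Uf=U(mf)$ for all $f\in W^s$. By (B), the operator $S_\varphi=UM_mU^{-1}$ is bounded on $F^{s,2}$, and $\varphi=U(mu_0)\in F^{s,2}$.

*Necessity.* Let $S_\varphi$ be bounded on $F^{s,2}$, and define

$$
m=\frac{U^{-1}\varphi}{u_0}.
$$

Then $mu_0\in L^2$ and (1) holds. Given $f\in W^s$, put $g=U^{-1}S_\varphi Uf$. By (B), $\|g\|_{W^s}\le C\|f\|_{W^s}$ with $C$ independent of $f$. It remains to show that $g=mf$.

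For $\xi\in\mathbb R^n$ we have $u_\xi=e^{\xi^2/2}e^{2ix\cdot\xi}u_0$, so $mu_\xi\in L^2$ and the Lemma applies. The equality $S_\varphi(Uf)(\xi)=Ug(\xi)$ therefore reads

$$
\int_{\mathbb R^n}(mf-g)\,u_0\,e^{2ix\cdot\xi}\,dx=0,\qquad \xi\in\mathbb R^n .
$$

The function $(mf-g)u_0=(mu_0)f-gu_0$ lies in $L^1$, since each term is a product of two $L^2$ functions. Its Fourier transform vanishes, so it is zero almost everywhere. As $u_0>0$, we get $mf=g$. Thus $m$ is a multiplier on $W^s$. ∎

## 4. Two complements

**The meaning of "bounded".** Sufficiency was proved in the strongest sense: the integral $S_\varphi F(z)$ converges absolutely for every $F\in F^{s,2}$ and every $z\in\mathbb C^n$.

Necessity holds even if we assume only that $S_\varphi$ agrees with a bounded operator $T$ on a dense subspace of $F^{s,2}$, such as the polynomials. Indeed, for real $\xi$ the Lemma shows that $F\mapsto S_\varphi F(\xi)$ is a continuous functional on $F^2$, hence on $F^{s,2}$. The functional $F\mapsto TF(\xi)$ is also continuous on $F^{s,2}$, so the two coincide there. The necessity proof used only real points, so it applies with $g=U^{-1}TUf$.

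**Other spaces.** Section 3 used nothing about $W^s$ beyond (B). It therefore proves more.

**Proposition.** *Let $X$ and $Y$ be linear subspaces of $L^2$ with arbitrary norms, and suppose that $X$ contains every $u_z$. Give $UX$ and $UY$ the norms transported by $U$. Let $\varphi\in F^2$ and $m=(U^{-1}\varphi)/u_0$. Then $S_\varphi\colon UX\to UY$ is bounded if and only if $M_m\colon X\to Y$ is bounded, and the two operator norms are equal.*

*Proof.* If $M_m$ maps $X$ into $Y$, then $mu_z\in L^2$ for all $z$, and (2) gives $S_\varphi Uf=U(mf)$ for $f\in X$. Conversely, if $f\in X$ and $S_\varphi Uf=Ug$ with $g\in Y$, the necessity argument gives $g=mf$. In both cases $S_\varphi=UM_mU^{-1}$ on $UX$. ∎

Taking $X=Y=L^2$ recovers the theorem of [5], including the equality $\|S_\varphi\|=\|m\|_\infty$. Taking $X=W^s$ and $Y=W^t$ with $s,t\ge0$ shows that $S_\varphi\colon F^{s,2}\to F^{t,2}$ is bounded exactly when $M_m\colon W^s\to W^t$ is.

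## Appendix: the classical facts (B)

For a Schwartz function $f$ and an integer $N\ge s/2$ we have $\|f\|_{W^s}\le\|H^Nf\|_{L^2}$. So the Schwartz space embeds continuously in $W^s$, and in particular $u_z\in W^s$. The Schwartz space is dense in $W^s$ because it contains every $h_\alpha$.

Let $Df(x)=2^{n/4}f(\sqrt2\,x)$, a unitary operator on $L^2$. The generating function of the Hermite functions is

$$
\sum_\alpha e_\alpha(\zeta)\,h_\alpha(x)=\pi^{-n/4}e^{-x^2/2+\sqrt2\,x\cdot\zeta-\zeta^2/2}.
$$

Taking $\zeta=iz$ gives $u_z=\sum_\alpha i^{|\alpha|}e_\alpha(z)\,Dh_\alpha$. This series converges in $L^2$, because $\sum_\alpha|e_\alpha(z)|^2=e^{|z|^2}$. Since the $Dh_\alpha$ are real and orthonormal,

$$
UD\Big(\sum_\alpha c_\alpha h_\alpha\Big)=\sum_\alpha i^{|\alpha|}c_\alpha e_\alpha .
$$

Hence $UD\colon W^s\to F^{s,2}$ is unitary for every $s\ge0$. The case $s=0$ shows that $U\colon L^2\to F^2$ is unitary.

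It remains to check the well-known fact that $D$ is an isomorphism of $W^s$. This step only reconciles two normalizations. It is unnecessary if $W^s$ is defined by the basis $Dh_\alpha$, which matches the Gaussian in (1) and which [4] tacitly identifies with $h_\alpha$. We include it to obtain the theorem exactly as stated.

Let $f$ be a Schwartz function and put $f_t(x)=e^{nt/2}f(e^tx)$. Let $a_j=(x_j+\partial_j)/\sqrt2$, so that $a_jh_\alpha=\sqrt{\alpha_j}\,h_{\alpha-\varepsilon_j}$, where $\varepsilon_j$ is the $j$-th unit multi-index. The map $t\mapsto f_t$ is $C^1$ into the Schwartz space, and

$$
\partial_tf_t=\Big(x\cdot\nabla+\frac n2\Big)f_t=\frac12\sum_j\big(a_j^2-(a_j^*)^2\big)f_t .
$$

With $c_\alpha=\langle f_t,h_\alpha\rangle$, this gives

$$
\frac d{dt}\|f_t\|_{W^s}^2=\sum_{j,\alpha}\sqrt{(\alpha_j+1)(\alpha_j+2)}\;\big(\mu_\alpha^s-(\mu_\alpha+4)^s\big)\,\operatorname{Re}\big(c_{\alpha+2\varepsilon_j}\overline{c_\alpha}\big).
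$$

The square root is at most $2\mu_\alpha$, and the difference of powers is $O(\mu_\alpha^{s-1})$. By Cauchy–Schwarz, the right side is at most $C\|f_t\|_{W^s}^2$ in absolute value, with $C=C(n,s)$. Hence $\|f_t\|_{W^s}^2\le e^{C|t|}\|f\|_{W^s}^2$, and by density this holds for all $f\in W^s$. Taking $t=\pm\frac12\log2$ shows that $D$ and $D^{-1}$ are bounded on $W^s$. This proves (B). ∎
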